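\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\def\Mod{\operatorname{Mod}}
\def\GL{\operatorname{GL}}

\begin{document}

\title[Normal series in power quotients]{Normal series in power quotients of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aramayona and Funar state that, for all but a few values of $p$, the mapping class group of a once-marked surface modulo $p$-th powers of Dehn twists has an infinite descending normal series with infinite factors.

We give a short proof, using a single infinite cover, for every composite $p\notin\{4,6,8,9,12\}$. Next, we treat odd $p\ge 557$ in genus at least three, and even $p\ge 8$ in genus two. This falls short of the full statement: $p=9$ and the small primes are among the cases we do not reach. We show that a step of the original argument fails for every odd prime. Finally, we prove the non-lattice corollary of Aramayona and Funar on its whole range.
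\end{abstract}

\maketitle

\section{Introduction and statements}

Let $S_g$ be the closed orientable surface of genus $g\ge2$, with base point $x_0$, and put $\pi_g=\pi_1(S_g,x_0)$. We write $\Mod_g$ and $\Mod_g^1$ for the orientation-preserving mapping class groups of $S_g$ and $(S_g,x_0)$. The $p$-th powers of Dehn twists generate normal subgroups $\Mod_g[p]$ and $\Mod_g^1[p]$. This note concerns the group
\[G_{g,p}=\frac{\Mod_g^1}{\Mod_g^1[p]}.\]
A \emph{long series} in a group $G$ is an infinite sequence $G\trianglerighteq Q_1\trianglerighteq Q_2\trianglerighteq\cdots$, each term normal in the preceding one, with every $Q_i/Q_{i+1}$ infinite. It is \emph{invariant} if every $Q_i$ is normal in $G$.

\subsection{Normal series.}
Aramayona and Funar \cite[Theorem 1]{AF} state that $G_{g,p}$ has a long series for all $p\ge2$ such that
\begin{equation}\label{eq:range}
p\ge4\ \text{ if } g=2,\qquad p\notin\{2,3,4,6,8,12\}\ \text{ if } g\ge3.
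\end{equation}
Their subgroups are normal closures, so the series is meant to be invariant. Their argument is an induction over a tower of finite covers, with Scott's separability theorem and a quantum representation used at each stage. Our main result needs one cover and no induction.

\begin{theorem}\label{thm:main}
Let $g\ge2$ and $p=m\ell$, where $m\notin\{1,2,3,4,6\}$ and $\ell\ge2$.
\begin{enumerate}
\item $G_{g,p}$ has a long series in which $Q_1$ has infinite index.
\item If $\ell$ does not divide $6$, then $G_{g,p}$ has an invariant long series.
\end{enumerate}
\end{theorem}

Part (1) applies to every composite $p\notin\{4,6,8,9,12\}$. Part (2) applies unless $p$ divides $16$, $24$, $54$, or $6q$ for a prime $q$.

The series are explicit. Let $\pi_g[m]$ be the normal subgroup of $\pi_g$ generated by the $m$-th powers of simple closed curves. Then $Q_1$ is the image of $\pi_g[m]$ under point-pushing, and the series in (2) is the lower central series of $Q_1$. The starting point is the following fact.

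\begin{proposition}\label{prop:infinite}
If $g\ge2$ and $m\notin\{1,2,3,4,6\}$, then $\pi_g/\pi_g[m]$ is infinite.
\end{proposition}

For odd $m$ this is due to Koberda--Santharoubane \cite{KS} and Funar--Lochak \cite{FL}, who use the TQFT of \cite{BHMV}. We prove it by a reduced form of their method, which needs only the Kauffman bracket. Part (1) of Theorem \ref{thm:main} therefore rests on textbook material alone. Part (2) also uses a theorem of Razmyslov on finite groups, but only when $\ell$ is square-free.

Far more is known when $p$ is a multiple of a large constant depending on $g$. Then $G_{g,p}$ and $\pi_g/\pi_g[p]$ are acylindrically hyperbolic, by Dahmani--Hagen--Sisto \cite{DHS} and Coulon--Sisto--Wilton \cite{CSW} respectively.

\subsection{Further exponents, and the missing cases.}
Prime exponents can be handled when the free Burnside group $B(2,p)$ is infinite. This holds for odd $p\ge665$ by Adian \cite{Ad}, and for odd $p\ge557$ by Atkarskaya--Rips--Tent \cite{ART}. See \cite{JR} for a recent further reduction.

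\begin{theorem}\label{thm:burnside}
If $g\ge3$ and $B(2,p)$ is infinite, then $G_{g,p}$ has a long series.
\end{theorem}

In genus two, the usual proof that $\Mod_2$ virtually surjects onto a free group (see \cite{Ko}) gives the following.

\begin{proposition}\label{prop:genus2}
If $p\ge8$ is even, then $G_{2,p}$ has an invariant long series.
\end{proposition}

\emph{These results do not give all of \cite[Theorem 1]{AF}.} Within the range \eqref{eq:range}, we obtain no long series in the following cases:
\begin{itemize}
\item $g\ge3$, and $p=9$ or $p$ is a prime less than $557$;
\item $g=2$, and $p\in\{4,6,9\}$ or $p$ is prime, apart from the very large primes of Remark \ref{rem:tarski}.
\end{itemize}
Moreover, we obtain invariance only in Theorem \ref{thm:main}(2) and Proposition \ref{prop:genus2}.

We know of no proof of the remaining cases. The argument in \cite[Section 3]{AF} requires a lifting homomorphism $\Mod_g^1\to\Mod_{g'}^1$ to descend to $G_{g,p}\to G_{g',p}$. Proposition \ref{prop:gap} shows that it never does when $p$ is an odd prime and the cover is nontrivial. We use no result of \cite{AF} without proving it.

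\subsection{Non-lattice properties.}
The application of the series in \cite[Corollary 2]{AF} does hold for all the stated exponents. By a \emph{higher-rank lattice} we mean an irreducible lattice in a connected semisimple Lie group with finite centre, no compact factors, and real rank at least two.

\begin{corollary}\label{cor:lattice}
Let $g,p\ge2$ satisfy \eqref{eq:range}. Then $G_{g,p}$, or a finite-index subgroup of it if $(g,p)=(2,6)$, has an infinite normal subgroup of infinite index. Hence $G_{g,p}$ is not commensurable with a higher-rank lattice.
\end{corollary}

\section{Preliminaries}

Our reference for mapping class groups is \cite{FM}. For a group $F$, we write $Z(F)$ for its centre, $F^\ell$ for the subgroup generated by all $\ell$-th powers, and $\gamma_k(F)$ for the lower central series, with $\gamma_1(F)=F$.

\subsection{Point-pushing}
The Birman exact sequence identifies $\pi_g$ with the kernel of $\Mod_g^1\to\Mod_g$, in such a way that $x\in\pi_g$ acts on $\pi_g$ as conjugation by $x$. Put
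\[L=\pi_g\cap\Mod_g^1[p],\qquad P=\pi_g/L .\]
Then $P$ is normal in $G_{g,p}$, and $G_{g,p}/P\cong\Mod_g/\Mod_g[p]$.

\subsection{Power subgroups}
The next lemma contains all we need about $L$. Its first part also appears in \cite[Section 4]{AF}.

\begin{lemma}\label{lem:central}
\leavevmode
\begin{enumerate}
\item $\Mod_g^1[p]$ acts trivially on $\pi_g/\pi_g[p]$. In particular, $[L,\pi_g]\subset\pi_g[p]$.
\item If $N\trianglelefteq\pi_g$ has infinite index and contains $\pi_g[p]$, then $NL$ has infinite index in $\pi_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $p$-th power of the twist along $c$ alters a loop by inserting $p$ turns around $c$ at each crossing with $c$. Each insertion multiplies the loop by a conjugate of $c^{\pm p}$. This proves (1).

The group $\pi_g/N$ is infinite and has finite abelianization, so its commutator subgroup is infinite. By Schur's theorem its centre has infinite index. That centre contains the image of $L$, by (1).
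\end{proof}

\section{Normal series via an infinite cover}

Here we deduce Theorem \ref{thm:main} from Proposition \ref{prop:infinite}, whose proof is postponed to the next section. The factor $m$ of the exponent produces an infinite cover, and the factor $\ell$ produces quotients of its fundamental group. Exponents are split in a similar way, for finite covers, in \cite{F2} and \cite[Section 3]{CSW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F=\pi_g[m]$, and let $Q_1=F/(F\cap L)$ be its image in $G_{g,p}$. Mapping classes preserve $F$, so $Q_1$ is normal in $G_{g,p}$. It has infinite index by Proposition \ref{prop:infinite} and Lemma \ref{lem:central}(2). Since $c^p=(c^m)^\ell$, we have $\pi_g[p]\subset F^\ell$, and therefore
\begin{equation}\label{eq:key}
[L,\pi_g]\subset F^\ell .
\end{equation}

(1) Let $\widetilde S\to S_g$ be the cover with fundamental group $F$. Its deck group $\pi_g/F$ is infinite, so any compact subset of $\widetilde S$ can be translated off any other.

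Take simple loops $a,b$ which cross at $x_0$ and meet nowhere else. Lift $a^m$ and $b^m$ to closed curves $\alpha$ and $\beta$ starting at the same point $\tilde x_0$. They pass over $x_0$ at the points $a^i\tilde x_0$ and $b^j\tilde x_0$ respectively, where $0\le i,j<m$. The deck group maps onto $H_1(S_g;\Z/m)$, so $a^i\tilde x_0=b^j\tilde x_0$ only for $i=j=0$. Thus $\alpha$ and $\beta$ cross exactly once.

Choose pairwise disjoint translates $\alpha_n\cup\beta_n$ of $\alpha\cup\beta$, for $n\ge1$. A compact set meets only finitely many of them, so intersection numbers define a homomorphism
\[\eta:F\to\bigoplus_{n\ge1}\Z/\ell,\qquad \eta(x)=(x\cdot\beta_n)_{n\ge1}.\]
It is onto, as one sees by evaluating it on the $\alpha_n$.

Let $x\in F\cap L$. By \eqref{eq:key}, the deck group fixes the class of $x$ in $H_1(\widetilde S;\Z/\ell)$. For each $n$, some translate of $x$ misses $\beta_n$, and so $\eta(x)=0$. Hence $\eta$ descends to $Q_1$. Let $Q_i\subset Q_1$ be the preimage of the group of sequences supported on the multiples of $2^{i-1}$. These subgroups form a long series.

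\medskip
(2) Now let $Q_k=\gamma_k(Q_1)$, which is normal in $G_{g,p}$. Fix $k\ge1$. We first find a finite nilpotent group $R$ of class greater than $k$ and of exponent dividing $\ell$.

If $r^2$ divides $\ell$ for some prime $r$, take $R=\mathbb F_r[E]\rtimes E$ with $E=(\Z/r)^k$. Its class exceeds $k$ because $\prod_i(e_i-1)\neq0$ in $\mathbb F_r[E]$ for a basis $e_1,\dots,e_k$ of $E$. Otherwise $\ell$ has a prime factor $r\ge5$. Razmyslov proved that for each such $r$ there is a non-solvable locally finite group of exponent $r$; see \cite{R} or \cite[Chapter 4]{VL}. Its finite subgroups are $r$-groups of unbounded class, and we take $R$ among them.

The group $F$ is free, because $\widetilde S$ is not compact. It has infinite rank, because $\eta$ is onto. So for every $n$ it surjects onto the direct product of $n$ copies of $R$. By \eqref{eq:key}, the image of $F\cap L$ is central. Hence $Q_1$ surjects onto the product of $n$ copies of $\overline R=R/Z(R)$. As $\overline R$ is nilpotent of class at least $k$,
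\[[Q_k:Q_{k+1}]\ \ge\ [\gamma_k(\overline R):\gamma_{k+1}(\overline R)]^n\ \ge\ 2^n .\]
Since $n$ is arbitrary, the index is infinite.
\end{proof}

\section{Infinite quotients via the Kauffman bracket}

This section proves Proposition \ref{prop:infinite}. We push two parallel strands of a link around a surface in $S^3$, and record the effect on the bracket. The space $V$ below is the usual skein-theoretic one (compare \cite{BHMV}), and the use of a figure-eight loop follows \cite{KS,Mas}. We need no basis of $V$, no gluing formula and no action of the mapping class group.

\subsection{The representation}
Let $k$ be $(m-1)/2$, $m/2-1$ or $m/2-2$, according as $m$ is odd, $m\equiv0$ or $m\equiv2\pmod4$. Then $k$ is prime to $m$, and $\theta=2\pi k/m$ lies strictly between $\pi/2$ and $\pi$. Put $t=e^{i\theta}$, choose $A$ with $A^{-4}=t$, and let $\delta=-A^2-A^{-2}$. Since $m\ne3$,
\begin{equation}\label{eq:delta}
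\delta^2=2+2\cos\theta\notin\{0,1,2\}.
\end{equation}
All tangles are framed. The Kauffman relations say that a trivial circle equals $\delta$, and that a braid generator is $\sigma_i=A+A^{-1}E_i$, where $E_i$ is the cup-cap diagram. A kink contributes a factor $-A^{\pm3}$.

Let $e$ be the polynomial with $e(u+u^{-1})=(u^m-u^{-m})/(u-u^{-1})$. We use one standard fact, in which $z^j$ stands for $j$ parallel copies of $z$:
\begin{equation}\label{eq:vanish}
\text{\emph{replacing a component $z$ of a link by $e(z)$ makes the bracket zero.}}
\end{equation}
Indeed, $e(z)$ is obtained by inserting the Jones--Wenzl idempotent $f$ into $m-1$ parallel strands \cite[Chapter 13]{Li}. The rest of the diagram is an element $x$ of the Temperley--Lieb algebra. Now $fx$ is a scalar multiple of $f$, and the closure of $f$ has bracket $e(\delta)=0$.

Draw a box with four points $1,2,3,4$ in a row on its top face and two points on its bottom face. In the plane of the page and outside the box, join $1$ to the left bottom point by an arc on the left, and $4$ to the right bottom point by an arc on the right. Let $H\subset S^3$ be the union of the box, thin tubes around the two arcs, and $g-2$ further handles away from the top face. Identify $\partial H$ with $S_g$, so that the points $2$ and $3$ lie in a small disc $D$ centred at $x_0$.

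Consider the complex vector space spanned by the tangles in $H$ with endpoints $2,3$. Gluing to a tangle outside $H$ with the same endpoints, and taking the bracket, gives a linear form on this space. Let $V$ be the quotient by the common kernel of these forms.

A tangle in $S_g\times[0,1]$ with endpoints $\{2,3\}\times\{0,1\}$ acts on $V$ by stacking. This is well defined, since the tangle can be absorbed into the outside of $H$, and it respects the Kauffman relations. In particular, dragging $D$ around $S_g$ gives a representation
\[\rho:\widetilde\pi_g\to\GL(V)\]
of the fundamental group of the unit tangent bundle. Here $\widetilde\pi_g/\langle\tau\rangle=\pi_g$, where the central element $\tau$ is a full rotation of $D$.

\subsection{Elements of finite and infinite order}

\begin{lemma}\label{lem:finite}
The operator $\rho(\tau)$ has finite order. Every simple closed curve $c$ has a lift $\tilde c\in\widetilde\pi_g$ with $\rho(\tilde c)^m=1$.
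\end{lemma}

\begin{proof}
Up to a root of unity, $\rho(\tau)$ is $\sigma^{\pm2}$, where $\sigma$ is the half-twist in $D$. We have $(\sigma-A)(\sigma+A^{-3})=0$, and $A$ and $-A^{-3}$ are distinct roots of unity. So $\sigma$ has finite order.

The second claim is invariant under conjugation. We may therefore isotope $c$ to run through $x_0$ between the two points, and lift it by its tangent vector. Then $\rho(\tilde c)=XY$, where $X$ and $Y$ each carry one of the points once around a parallel copy of $c$. These operators are supported in disjoint annuli, so they commute.

Let $z$ be the operator which adds the closed curve $c\times\{1/2\}$, framed by the surface. Project onto the annulus $c\times[0,1]$. The curve passes once over one vertical strand and once under the other. We resolve either of the two crossings (a familiar computation; compare \cite{Le}). After exchanging the names $X$ and $Y$ if necessary, we get
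\[z=A^{-1}X+AX^{-1}=AY+A^{-1}Y^{-1}.\]
Thus $z=u+u^{-1}=v+v^{-1}$, where $u=A^{-1}X$ and $v=AY$. By \eqref{eq:vanish} we have $e(z)=0$ on $V$, so $u^{2m}=v^{2m}=1$. Hence $V$ is a sum of joint eigenspaces of $u$ and $v$. On each of them $v=u^{\pm1}$, so $XY=uv$ equals $1$ or $u^2$. In both cases $(XY)^m=1$.
\end{proof}

\begin{lemma}\label{lem:eight}
The image of $\rho$ contains an element of infinite order.
\end{lemma}

\begin{proof}
For $i=1,2,3$, define an element $w_i$ of the skein module of the box as follows. Join the top points $i$ and $i+1$ by a cup, and join the other two to the bottom through the two-strand idempotent $1-E/\delta$. On the span $W$ of the $w_i$ we have
\[E_iw_j=M_{ij}w_i,\qquad M=\begin{pmatrix}\delta&1&0\\1&\delta&1\\0&1&\delta\end{pmatrix}.\]
Adding the two arcs in the tubes gives a linear map $\iota:W\to V$.

We claim that $\iota$ is injective. The braids $\sigma_1^2$, $\sigma_2$ and $\sigma_3^2$ can be performed by moving only the points $2,3$ in $S_g$. So they are induced by operators on $V$, and preserve $\ker\iota$. Since $\sigma_i^2=A^2+(1-t)E_i$, all three $E_i$ preserve $\ker\iota$. By \eqref{eq:delta}, $\det M=\delta(\delta^2-2)\ne0$. A nonzero kernel would therefore contain some $w_i$, and hence $w_2$. But closing $\iota(w_2)$ with a trivial arc gives the bracket $\delta(\delta^2-1)\neq0$. This proves the claim.

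Carrying $D$ around the point $1$, without rotating it, performs the braid $(\sigma_1\sigma_2)^3\sigma_2^{-2}$. Carrying it around the point $4$ performs $(\sigma_3\sigma_2)^3\sigma_2^{-2}$. Hence some element of $\widetilde\pi_g$ acts on $\iota(W)\cong W$ as
\[h=(\sigma_1\sigma_2)^3(\sigma_3\sigma_2)^{-3}.\]
In the basis $w_1,w_2,w_3$, and with $s=A^{-2}$, the matrices of $A^{-6}(\sigma_1\sigma_2)^3$ and $A^{-6}(\sigma_3\sigma_2)^3$ are
\[\begin{pmatrix}t^3&0&t(1-t)\\0&t^3&s(1-t^2)\\0&0&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&0&0\\s(1-t^2)&t^3&0\\t(1-t)&0&t^3\end{pmatrix}.\]
It follows that
\[\operatorname{tr}h=3+t^3+t^{-3}-t-t^{-1}=3-8\sin^2\theta\cos\theta>3 .\]
A $3\times3$ matrix with such a trace has infinite order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infinite}]
The group $\rho(\widetilde\pi_g)/\langle\rho(\tau)\rangle$ is a quotient of $\pi_g/\pi_g[m]$ by Lemma \ref{lem:finite}. It is infinite by Lemmas \ref{lem:finite} and \ref{lem:eight}.
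\end{proof}

\section{Prime exponents}

We first prove Theorem \ref{thm:burnside}. The idea of varying the image of a spare generator comes from the theory of generating sets of direct powers; see Wiegold--Wilson \cite{WW}.

\begin{proof}[Proof of Theorem \ref{thm:burnside}]
Since $B(2,p)$ is finitely generated, Zorn's lemma gives an infinite quotient $\Gamma=\langle x,y\rangle$ in which every nontrivial normal subgroup has finite index. Being an infinite finitely generated torsion group, $\Gamma$ is not virtually abelian. So two nontrivial normal subgroups of $\Gamma$ cannot commute. In particular $Z(\Gamma)=1$.

Let $a_i,b_i$ be the standard generators of $\pi_g$. For $z\in\Gamma$, define a surjection $\pi_g\to\Gamma$ by sending $a_1,a_2,a_3$ to $x,y,z$ and the other generators to $1$. It kills $\pi_g[p]$, so it kills $L$ by Lemma \ref{lem:central}(1). We obtain a surjection $\phi_z:P\to\Gamma$, with kernel $N_z$ say. If $z=w(x,y)$, then $a_3\,w(a_1,a_2)^{-1}$ lies in $N_z$ and in no other $N_{z'}$. Thus $\phi_{z'}(N_z)\neq1$ whenever $z'\ne z$.

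Choose distinct elements $z_1,z_2,\dots$ of $\Gamma$. Set $Q_1=P$ and $Q_{i+1}=Q_i\cap N_{z_i}$, so that $Q_i/Q_{i+1}\cong\phi_{z_i}(Q_i)$. For $i=1$ this group is $\Gamma$. For $i>1$ it is a normal subgroup of $\Gamma$ containing the iterated commutator of the nontrivial normal subgroups $\phi_{z_i}(N_{z_j})$, $j<i$. It is therefore nontrivial, and hence infinite.
\end{proof}

\begin{remark}\label{rem:tarski}
For every sufficiently large prime $p$, there are infinitely many pairwise non-isomorphic infinite simple two-generator groups of exponent $p$ \cite[\S28]{Ol}. These are quotients of $P$ for every $g\ge2$, and their kernels are pairwise incomparable. The last paragraph of the proof then gives a long series in $G_{2,p}$ as well.
\end{remark}

We now explain why finite covers, as used in \cite{AF}, do not settle the other primes. Let $K=\pi_1(S_{g'})$ be a proper characteristic subgroup of finite index in $\pi_g$. Restricting automorphisms to $K$ defines $\phi:\Mod_g^1\to\Mod_{g'}^1$. The proof of the lemma opening \cite[Section 3]{AF} takes the induced map $\Mod_g^1\to G_{g',p}$ to factor through a quotient of $G_{g,p}$.

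\begin{proposition}\label{prop:gap}
If $p$ is an odd prime, then $\phi(\Mod_g^1[p])\not\subset\Mod_{g'}^1[p]$.
\end{proposition}

\begin{proof}
Nonseparating simple loops generate $\pi_g$, so one of them, say $a$, is not in $K$. Pushing along $a$ is the product of a twist and a commuting inverse twist, so $a^p\in\Mod_g^1[p]$. Suppose that $\phi(a^p)\in\Mod_{g'}^1[p]$. By Lemma \ref{lem:central}(1) in genus $g'$, conjugation by $a^p$ is trivial on $K/K^p$.

In particular, the deck transformation $a^p$ acts trivially on $H_1(S_{g'};\Z/p)$. Since $p\ge3$, it is the identity \cite[Chapter 6]{FM}. So $a$ has order exactly $p$ in $\pi_g/K$, and $a^p$ lifts to a simple closed curve on $S_{g'}$. This curve is nonseparating, because its image in $H_1(S_g;\Z)$ is nonzero. Some surjection from $K$ onto a free group of rank two therefore sends $a^p$ to a basis element. That element is not central in the Heisenberg quotient of order $p^3$ and exponent $p$, which is a contradiction.
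\end{proof}

\section{Genus two and non-lattice properties}

The quotient of $S_2$ by the hyperelliptic involution is a sphere with six cone points. Up to isotopy, a nonseparating simple curve on $S_2$ is the preimage of an arc joining two cone points. An essential separating one doubly covers a curve with three cone points on each side \cite{HS}. The Birman--Hilden homomorphism maps $\Mod_2$ onto the mapping class group of the marked sphere. It sends the two kinds of twist to half-twists and to squares of twists, respectively \cite[Section 9.4]{FM}.

\begin{lemma}\label{lem:triangle}
A finite-index subgroup of $G_{2,2k}$ surjects onto the triangle group $\Delta_k=\langle x,y,z\mid x^k,y^k,z^k,xyz\rangle$.
\end{lemma}

\begin{proof}
Let $J\subset\Mod_2^1$ be the preimage of the pure mapping class group of the marked sphere. The $2k$-th power of any twist lies in $J$, and maps to a power of the $k$-th power of a twist. Forgetting two of the six points maps $J$ onto the pure mapping class group $\langle x,y,z\mid xyz\rangle$ of a sphere with four marked points. There, every nontrivial twist is conjugate to $x$, $y$ or $z$. So the resulting surjection $J\to\Delta_k$ kills $\Mod_2^1[2k]$.
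\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:genus2}]
For $k\ge4$ the group $\Delta_k$ is a cocompact Fuchsian group. By Lemma \ref{lem:triangle}, some finite-index normal subgroup $K$ of $G_{2,2k}$ therefore surjects onto a nonabelian free group. Take $Q_i=\gamma_i(K)$.
\end{proof}

For the corollary we need one case beyond Proposition \ref{prop:infinite}.

\begin{lemma}\label{lem:four}
If $g=2$, then $\pi_g/\pi_g[4]$ is infinite.
\end{lemma}

\begin{proof}
The surface group has index two in the orbifold group
\[O=\langle s_1,\dots,s_6\mid s_1^2,\dots,s_6^2,\ s_1\cdots s_6\rangle.\]
Let $C_1,\dots,C_5\in\GL_4(\C)$ be Dirac matrices, that is, pairwise anticommuting involutions with product $1$. We look for affine actions of $O$ on $\C^4$ in which $s_6$ acts trivially and $s_i(v)=C_iv+v_i$ for $i\le5$.

The relation $s_i^2=1$ confines $v_i$ to the $(-1)$-eigenspace of $C_i$, which is a plane. The last relation imposes four linear conditions. So these actions form a vector space of dimension at least $6$. Those with a global fixed point form a subspace of dimension at most $4$. Choose an action without a global fixed point. Its image is infinite.

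Every conjugate of $s_i$ has linear part $\pm C_i$. For distinct $i,j\le5$, the square of a product of conjugates of $s_i$ and $s_j$ has linear part $-1$, so the product has order four. A nonseparating simple curve is a product of conjugates of two distinct generators. A separating one is the square of a product of conjugates of three distinct generators, and by choosing the side we may assume that $s_6$ is among them. In all cases the fourth power of the curve acts trivially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
If $p$ is composite and $p\notin\{4,6,8,9,12\}$, take the group $Q_1$ of Theorem \ref{thm:main}. If $g=2$ and $p\in\{8,12\}$, take the group $Q_2$ of Proposition \ref{prop:genus2}. If $(g,p)=(2,6)$, then Lemma \ref{lem:triangle} shows that a finite-index subgroup surjects onto $\Z^2$, and we take the preimage of $\Z\times0$.

There remain the cases where $p\ge5$ is odd or $(g,p)=(2,4)$. Here we take $P$. It is infinite by Lemma \ref{lem:central}(2), together with Proposition \ref{prop:infinite} or Lemma \ref{lem:four}. The quotient is $\Mod_g/\Mod_g[p]$, which is infinite for $g\ge2$ and odd $p\ge5$ by Funar \cite{F}; see also \cite{Mas}.

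For $(g,p)=(2,4)$, Humphries \cite{Hu} proved that $\Mod_2$ modulo the fourth powers of nonseparating twists is infinite. The separating twists add no relation. Indeed, such a twist equals $(T_aT_b)^6$ for curves $a,b$ crossing once, and $xy$ has order $12$ in the group $\langle x,y\mid xyx=yxy,\ x^4\rangle$ of order $96$.

Finally, every normal subgroup of a higher-rank lattice is finite or of finite index, by Margulis \cite{Mar}. Finite-index subgroups of such a lattice are again higher-rank lattices, so the last assertion follows.
\end{proof}

\end{document}
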